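\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\bB}{{\bf B}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\xd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dv}{\operatorname{div}}

\title[Nonlocal CH equations with singular kernels]{Nonlocal Cahn-Hilliard equations with singular kernels: bounded chemical potential, uniformly up to the double-obstacle limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal Cahn-Hilliard equation, singular kernel, degenerate potential, strict separation, convection}

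\begin{document}

\begin{abstract}
Boundedness of the chemical potential is proved, in every space dimension, for convective nonlocal Cahn-Hilliard equations with a class of non-integrable kernels of order zero or of small positive order. The bound has the form $C(1+1/t)$. It is independent of the initial energy and of the temperature, and it holds for both the logarithmic and the double-obstacle potential. At temperature $\theta>0$ it yields instantaneous separation from the pure phases, at distance at least $e^{-C(1+1/t)/\theta}$. The proof is a blow-up argument at the maximum point of a penalized pressure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Phase separation in a binary mixture is classically described by the Cahn-Hilliard equation \cite{CH}. Its nonlocal counterpart, which goes back to the work of G.~Giacomin and J.~Lebowitz \cite{GL} on lattice gases, is driven by the energy
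\[
\frac14\iint K(x-y)(u(x)-u(y))^2\xd x\xd y+\int F(u(x))\xd x .
\]
With constant mobility and a given velocity $\beta$, the evolution is
\begin{equation}\label{CH}
\partial_tu-\Delta\mu+\dv(\beta u)=0,\qquad \mu=\bB u+F'(u),
\end{equation}
where $\bB u(x)=\int K(x-y)(u(x)-u(y))\xd y$. The physically relevant potentials confine $u$ to $[-1,1]$. They are the logarithmic potential at temperature $\theta>0$,
\[
F(u)=\frac\theta2\big((1+u)\log(1+u)+(1-u)\log(1-u)\big)-\frac{\theta_c}2u^2,
\]
and its limit for $\theta\to0$, the double-obstacle potential \cite{BE}.

E.~Davoli, H.~Ranetbauer, L.~Scarpa and L.~Trussardi \cite{DRST} proved well-posedness of \eqref{CH} on the torus, and convergence to the local equation, for such potentials and singular kernels $K=\rho(|x|)/|x|^2$. Models with fractional operators are studied in \cite{ABG,CGS,BGS}. In dimension three this theory gives $\mu\in L^\infty_tH^1_x$, half a derivative short of a pointwise bound. It therefore does not decide whether $u$ can touch the pure phases $\pm1$. For the logarithmic potential, ruling this out is called \emph{strict separation}, and it is the step needed to pass from weak to classical solutions.

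For kernels in $W^{1,1}$, equation \eqref{CH} is of second order. Strict separation was then proved in \cite{GGG1} for $d=2$, and by A.~Poiatti \cite{P} for $d=3$, with a uniform version in \cite{G}. For non-integrable kernels, $-\Delta\bB$ is more singular than any second order operator, and the maximum principle is lost. With the logarithmic potential, separation has been obtained for fractional kernels in dimension two \cite{GGG2,GP}, where the $H^1$-estimate is critical; see the introduction of \cite{BGS} for a recent account. For the local equation it is known if $d\le2$ \cite{MZ}, and for large times if $d=3$ \cite{AW}.

\medskip

The first contribution of this paper (Theorem \ref{th1}) is the estimate
\[
\|\mu(t)\|_{L^\infty}+\|\bB u(t)\|_{L^\infty}\le C(1+1/t)
\]
in \emph{every} dimension, for a class of kernels which includes the singularities $|x|^{-d}$ and $|x|^{-d-2s}$, $0<s\le s_0(d)$. The velocity is only bounded and solenoidal. The constant depends neither on the initial energy nor on $\theta$, and the double-obstacle problem is covered. The second contribution (Theorem \ref{th2}) is the resulting quantitative separation property. The threshold $s_0(d)$ comes from a compactness argument and is not explicit. Kernels of higher order, and the local equation in dimension three, are not settled here.

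The proof has three ingredients.
\begin{enumerate}
\item We maximize the singular part of $F'(u)$ plus a large multiple of a one-sided version of $\bB u$. At the maximum point we select a critical length (Subsection \ref{s:point}).
\item If the logarithmic diffusion does not dominate $\bB$ at that length, the blow-up limit solves a second order equation. This contradicts the strong maximum principle or the Liouville theorem (Subsection \ref{s:comp}).
\item If it dominates, the ratio of the diffusivities is unbounded and compactness is not available. The penalization then gives pointwise control of the small scales. Through a chain rule inequality for $\Delta\bB$ (Lemma \ref{l:chain}), this leads to a growth lemma (Lemma \ref{l:growth}), whose iteration gives a contradiction.
\end{enumerate}
The selection of the length is in the spirit of L.~Simon's proof of Schauder estimates \cite{Si}. Negative powers as test functions are due to J.~Moser \cite{M}. The logarithmic gain in Lemma \ref{l:seed} is the mechanism of E.~M.~Stein's $L\log L$ theorem \cite{St}.

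Section \ref{s:main} presents the setting, two preliminary lemmas and the main statements. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s:p1} and \ref{s:p2}.

\section{Setting and main results}\label{s:main}

\subsection{Hypotheses}
The following assumptions are in force, with $s_0\in(0,1/100)$ to be chosen in terms of $d$ alone.
\begin{description}
\item[H1] $\Omega=\R^d/\mathbb Z^d$, $d\ge1$. Functions on $\Omega$ are regarded as periodic functions on $\R^d$.
\item[H2] With $J_\lambda:=\lambda(\lambda-\Delta)^{-1}$,
\[
\bB=\int_0^\infty(I-J_\lambda)\,n(\lambda)\frac{\xd\lambda}\lambda ,
\]
where $n>0$ is nondecreasing, $\lambda^{-s_0}n(\lambda)$ is nonincreasing, and $\int_0^1n\xd\lambda/\lambda<\infty$.
\item[H3] $\theta_c>0$ and $0\le\theta\le\theta_c$. We set $\gamma_\theta(u)=\frac\theta2\log\frac{1+u}{1-u}$ if $\theta>0$, and $\gamma_0=\partial I_{[-1,1]}$.
\item[H4] $\beta\in L^\infty((0,\infty)\times\Omega;\R^d)$ and $\dv\beta=0$.
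\end{description}
The kernel of $\bB$ on $\R^d$ is radial and comparable to $n(|x|^{-2})|x|^{-d}$, so it is never integrable. The choice $n=\frac{\sin\pi s}{\pi}\lambda^s$ gives $(-\Delta)^s$. The choice $n=\min\{1,\lambda^{s_0}\}$ gives a singularity $|x|^{-d}$. The order may vary from scale to scale, and no smallness of $n$ is required.

\subsection{Notation, preliminaries and comments}
We fix $u_*\in[0,1)$, a bound for the modulus of the mean of $u$. The \emph{data} are $n(1)$, $\int_0^1n\xd\lambda/\lambda$, $\theta_c$, $u_*$ and a bound for $\|\beta\|_\infty$. Unless stated otherwise, the constants $c,C$ and those implied by $\lesssim$ and $\approx$ depend only on $d$. The constants $c_*,C_*$ may also depend on the data and on the parameters $\sigma,D_0$ introduced below, but never on $\theta$. We write $\jx=(1+|x|^2)^{1/2}$, $\Xi(x)=e^{\jx/4}$, $h_\rho=e^{\rho^2\Delta}h$, and $\|\cdot\|$ for the norm of $L^2(\R^d)$.

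For $\theta>0$ let $\kappa=2/\theta$ and $B=\kappa\bB$. Since $J_\lambda=\lambda\int_0^\infty e^{-\lambda\tau}e^{\tau\Delta}\xd\tau$,
\[
Bh=\int_0^\infty(h-h_\rho)\xd\nu(\rho),\qquad \xd\nu=N(\rho)\frac{\xd\rho}\rho,\qquad N(\rho)=2\kappa\int_0^\infty e^{-\lambda}n(\lambda/\rho^2)\xd\lambda .
\]
Set $b(r)=\nu((r,\infty))$ and $s(r)=N(r)/b(r)$. By \textbf{H2}, $N(\rho)\approx\kappa n(\rho^{-2})$ and
\begin{equation}\label{slow}
s\le2s_0,\qquad N,\ b\text{ are nonincreasing},\qquad r^{2s_0}N(r),\ r^{2s_0}b(r)\text{ are nondecreasing}.
\end{equation}
Moreover $c_*\kappa\le N(1)\le b(1)\le C_*\kappa$, and $b(r)\ge N(1)\log(1/r)$ for $r\le1$.

Fix $r>0$, write $b=b(r)$, $s=s(r)$, and measure lengths in units of $r$. Then $B/b=\int(I-J_\lambda)\xd\pi$ with $\xd\pi=\kappa n(\lambda/r^2)\xd\lambda/(b\lambda)$. We split
\[
\Delta B/b=\Delta\cR+\pi((0,1))\Delta-\cS,\qquad
\cR=\int_1^\infty(I-J_\lambda)\xd\pi,\quad \cS=\int_0^1\lambda(J_\lambda-I)\xd\pi .
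\]
We have $\int e^{-\lambda}\xd\pi=1$ and $\int\min\{\lambda,\lambda^{-1/4}\}\xd\pi\lesssim s$. Hence $\pi((0,1))=1+O(s)$ and $\|\cR h\|\lesssim s\|\nabla h\|$. The operator $\cS$ is the convolution with a measure of total variation $O(s)$. By scaling of the kernel of $J_\lambda$, its density for $|x|\ge1$ is at most
\begin{equation}\label{Sker}
Cb^{-1}N(r|x|)|x|^{-d-2}\le Cs|x|^{-d-2}.
\end{equation}

\begin{lemma}\label{l:energy}
Let $s_0$ be small, $a\in[\frac12,2]$, $|\tilde\beta|\le1$, $L\ge1$, and let $\gamma$ be smooth and nondecreasing with $\gamma(0)=0$. Let $U$ be a smooth periodic solution on $\R^d\times[-T,0]$ of
\begin{equation}\label{eqU}
\partial_tU=\Delta z-\cS U-\dv(\tilde\beta U),\qquad z=\gamma(U)+aU+\cR U,
\end{equation}
with $\fint_{B_R}|U|\le R$ for $R\ge1$ and $|\gamma(U)|\le L(|U|+\jx)$. Let $\chi=e^{-\jx/8}$ or $\chi=e^{-\jx/16}$. Then
\begin{gather}
\frac{\mathrm d}{\mathrm dt}\|\chi U\|^2+c\|\chi\nabla U\|^2\le C\Big(\|\chi U\|^2+s+\int\chi^2U\gamma(U)\Big),\label{en1}\\
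\sup_{[-T/2,0]}\|\chi U\|^2+\int_{-T/2}^0\|\chi\nabla U\|^2\lesssim(L+T+1/T)^{d+2},\label{en2}
\end{gather}
and $\chi z$ is bounded in $L^2(-T/4,0;H^1)$ in terms of $d,L,T$.
\end{lemma}
\begin{proof}
The operator $\mathcal C=\chi\cR\chi^{-1}-\cR$ has kernel $\int_1^\infty J_\lambda(x-y)(1-\chi(x)/\chi(y))\xd\pi$. By Young's inequality, its norm on $L^2$ and on $H^1$ is at most $C\int_1^\infty\lambda^{-1/2}\xd\pi\lesssim s$. As $\cR$ is symmetric and nonnegative,
\[
\int\nabla(\chi^2U)\cdot\cR\nabla U=\int(\chi\nabla U+2U\nabla\chi)\cdot(\cR+\mathcal C)(\chi\nabla U)\ge-Cs\|\chi U\|_{H^1}^2 .
\]
Also $\|\chi\cS U\|\lesssim s(\|\chi U\|+1)$ by \eqref{Sker}, and $\int\chi^2U\Delta\gamma(U)\le\int U\gamma(U)|\Delta\chi^2|$ by monotonicity. Testing \eqref{eqU} with $\chi^2U$ gives \eqref{en1}. Since $\|\chi U\|_{L^1}\lesssim1$, Nash's inequality shows that $y=\|\chi U\|^2$ satisfies $y'\le CL(y+1)-cy^{1+2/d}$. This yields \eqref{en2}.

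Next we test with $\chi^2z$. Put
\[
\mathcal E=\int\chi^2\Big(\int_0^U\gamma+\frac a2U^2\Big)+\frac12\int\chi U\,\cR(\chi U).
\]
Then $\int\chi^2z\,\partial_tU=\mathcal E'+\int\chi\partial_tU\,\mathcal C(\chi U)$, and $\|\chi\partial_tU\|_{H^{-1}}\lesssim\|\chi\nabla z\|+\|\chi U\|+1$. Therefore
\[
\mathcal E'+\tfrac12\|\chi\nabla z\|^2\le CL^2(\|\chi U\|_{H^1}^2+1).
\]
The right-hand side also bounds $\mathcal E\ge0$ and $\|\chi z\|^2$, so the last assertion follows from \eqref{en2}.
\end{proof}

For $q\ge8$ and $y\in\R$ define
\[
\omega(y)=1+y_+,\qquad m(y)=q\,\omega(y)^{-q-1},\qquad \Phi(y)=\int_y^\infty m,\qquad G(y)=\int_y^\infty\Phi .
\]
The next lemma replaces the maximum principle. Its constant does not involve the total mass of $\pi'$, which will be infinite.

\begin{lemma}\label{l:chain}
Let $\pi'$ be a measure on $[1,\infty)$ with $\int\lambda^{-1}\xd\pi'<\infty$. Let $y\in C^\infty(\R^d)$ and all its derivatives be $O(\Xi)$, with $\liminf_{|x|\to\infty}y/\Xi>0$. If $\int(J_\lambda y-y)_+\xd\pi'\le p\,\omega(y)$ on $\R^d$ for a constant $p$, then
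\[
\int_{\R^d}\Phi(y)\,\Delta\!\int(J_\lambda y-y)\xd\pi'\le C_q\,p\int_{\R^d}m(y)|\nabla y|^2 .
\]
\end{lemma}
\begin{proof}
Here constants depend on $q$. Write $\omega=\omega(y)$, $m=m(y)$, $z=J_\lambda y$ and $\vartheta=(z-y)/\omega$, so that $\int\vartheta_+\xd\pi'\le p$. The left-hand side equals $\iint m\nabla y\cdot\nabla(z-y)\xd x\xd\pi'$. Since $\Delta z=\lambda(z-y)$,
\begin{equation}\label{sign}
\int\nabla z\cdot\nabla\zeta\le0\qquad\text{whenever }\vartheta\zeta\ge0 .
\end{equation}
The two test functions $\zeta$ used below are locally Lipschitz and decay like $\Xi^{-q}$ together with their gradients. Let $\varphi(0)=0$ and $\varphi'(\vartheta)=\min\{1,(\vartheta-1)_+\}$, and put $S(\vartheta)=\vartheta-\varphi(\vartheta)$. Note that $\omega\nabla\vartheta=\nabla z-(1+\vartheta\omega')\nabla y$.

\emph{Step 1.} Take $\zeta=\Phi(y)-\Phi(\tilde z)$, where $\tilde z=y+\omega S(\vartheta)$. We have $\nabla\tilde z=S'\nabla z+k\nabla y$ with $k=1-S'+\omega'(S-\vartheta S')$. Thus
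\[
m\nabla y\cdot\nabla(z-y)-\nabla z\cdot\nabla\zeta=(2m-k\,m(\tilde z))\nabla y\cdot\nabla z-m(\tilde z)S'|\nabla z|^2-m|\nabla y|^2 .
\]
If $\vartheta\le1$, then $\tilde z=z$ and $k=0$. The right-hand side is then at most $(m/m(z)-1)m|\nabla y|^2\le C\vartheta_+m|\nabla y|^2$. If $\vartheta>1$, then $m(\tilde z)\ge cm$ and $S=\frac32-\frac12S'^2$. Hence
\[
2m-k\,m(\tilde z)=\tilde m\,\varphi'(\vartheta)+O(mS'),\qquad \tilde m:=2m-(1+\tfrac32\omega')\,m(y+\tfrac32\omega).
\]
By Young's inequality, in both cases the right-hand side is at most $\tilde m\varphi'\nabla y\cdot\nabla z+C\vartheta_+m|\nabla y|^2$. The function $\tilde m=O(m)$ does not depend on $\lambda$. In view of \eqref{sign}, it remains to prove that
\begin{equation}\label{V}
\int m|V|^2\le Cp^2\int m|\nabla y|^2,\qquad V:=\int\varphi'(\vartheta)\nabla z\xd\pi' .
\end{equation}

\emph{Step 2.} Let $A=\omega\int\varphi(\vartheta)\xd\pi'$. Then $0\le A\le p\omega$ and $|\nabla A-V|\le Cp|\nabla y|$. Use $\zeta=mA\varphi'(\vartheta)$ in \eqref{sign} and integrate in $\lambda$:
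\[
\int\Big(mV\cdot\nabla A+Am'V\cdot\nabla y+mA\int\varphi''(\vartheta)\nabla z\cdot\nabla\vartheta\xd\pi'\Big)\le0 .
\]
Here $A|m'|\le Cpm$. Since $\varphi''$ is supported in $[1,2]$, we also have $\varphi''\nabla z\cdot\nabla\vartheta\ge-C\vartheta_+|\nabla y|^2/\omega$. This gives \eqref{V}.
\end{proof}

\subsection{Main results}
The notion of solution is that of \cite{DRST}.

\begin{definition}
A solution to \eqref{CH} is a triplet $(u,\mu,\xi)$ such that, for every $T>0$,
\begin{gather*}
u\in H^1(0,T;(H^1(\Omega))^*)\cap L^2(0,T;H^1(\Omega)),\\
\mu\in L^2(0,T;H^1(\Omega)),\qquad \xi\in L^2(0,T;L^2(\Omega)),
\end{gather*}
with $\mu=\bB u+\xi-\theta_cu$ and $\xi\in\gamma_\theta(u)$ almost everywhere, and $\partial_tu-\Delta\mu+\dv(\beta u)=0$ in the sense of distributions.
\end{definition}

\begin{theorem}\label{th1}
For every $d\ge1$ there is $s_0>0$ with the following property. Assume \emph{\textbf{H1--H4}}, and let $(u,\mu,\xi)$ be a solution with $|\int_\Omega u(0)|\le u_*<1$. Then
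\[
\|\mu(t)\|_{L^\infty(\Omega)}+\|\xi(t)\|_{L^\infty(\Omega)}+\|\bB u(t)\|_{L^\infty(\Omega)}\le C_*\Big(1+\frac1t\Big)\qquad\text{for a.e. }t>0 .
\]
The constant depends only on $d$ and on the data. In particular, it is independent of $\theta\in[0,\theta_c]$.
\end{theorem}

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, let $\theta>0$. Then
\[
\|u(t)\|_{L^\infty(\Omega)}\le1-\exp\Big(-\frac{C_*}\theta\Big(1+\frac1t\Big)\Big)\qquad\text{for every }t>0 .
\]
If also $\bB=(-\Delta)^s$ with $0<s\le s_0$ and $\beta=0$, then $u$ is smooth for $t>0$. For $t\ge\tau>0$, each of its derivatives is bounded independently of the solution.
\end{theorem}

\section{Proof of Theorem \ref{th1}}\label{s:p1}

\subsection{Approximation}
The theorem reduces to an a priori estimate.

\begin{proposition}\label{p:main}
Let $\theta>0$, let $\beta$ be smooth, and let $u$ be a smooth solution on $\Omega\times[0,T_0]$, $T_0\le1$, with $|u|<1$ and $|\int_\Omega u|\le u_*$. If $s_0=s_0(d)$ is small, then $|\gamma_\theta(u)|+|\bB u|\le C_*/t$.
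\end{proposition}

Assume this for the moment, and let $(u,\mu,\xi)$ be a solution. Let $\theta_j=\theta$ if $\theta>0$, and $\theta_j=\theta_c/j$ otherwise. Let $\beta_j$ be mollifications of $\beta$. Choose smooth $u_{0,j}\to u(0)$ in $L^2(\Omega)$, with the same mean and $|u_{0,j}|<1$. Define $\bB_j$ by replacing $n(\lambda)$ with $n(j)(\lambda/j)^{s_0}$ for $\lambda\ge j$. This preserves \textbf{H2} and the data, and $\bB_j\to\bB$ in $\mathcal L(H^1,L^2)$.

The operator $\bB_j$ is a positive multiple of $(-\Delta)^{s_0}$ plus the convolution with a finite measure. The norm of $\Delta e^{-t(-\Delta)^{1+s_0}}$ on $C^k(\Omega)$ is $O(t^{-1/(1+s_0)})$, which is integrable at $0$. By Duhamel's formula, the approximate problem has a smooth solution $u_j$, which continues as long as it stays away from $\pm1$. By Proposition \ref{p:main} and translation in time, $u_j$ is global and obeys the bound of Theorem \ref{th1} uniformly in $j$.

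We test the difference of the equations with $(-\Delta)^{-1}h$, where $h=u_j-u$. By convexity, $(\gamma_{\theta_j}(u_j)-\xi)h\ge0$ if $\theta>0$, and $(\gamma_{\theta_j}(u_j)-\xi)h\ge-\theta_j\log2$ if $\theta=0$. As $\bB_j\ge\bB$, we obtain
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|h\|_{H^{-1}}^2+\int_\Omega h\,\bB h\le C_*\|h\|_{L^2(\Omega)}^2+o_j,\qquad o_j\to0\text{ in }L^1_{\rm loc}([0,\infty)).
\]
The symbol of $\bB$ tends to infinity, so $C_*\|h\|_{L^2}^2\le\int h\bB h+C_*'\|h\|_{H^{-1}}^2$. Gronwall's lemma gives $u_j\to u$ in $C([0,T];H^{-1})$ for all $T$.

The bound for $\bB u$ follows. Since $\Delta\mu_j\to\Delta\mu$ in distributions, the oscillation of $\mu(t)$ over $\Omega$, and hence that of $\xi(t)$, is at most $C_*(1+1/t)$. Finally, $\xi\le C_*$ on $\{u\le u_*\}$ and $\xi\ge-C_*$ on $\{u\ge-u_*\}$, and both sets have positive measure at each time. Theorem \ref{th1} follows. The rest of this section proves Proposition \ref{p:main}.

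\subsection{The extremal point and its critical length}\label{s:point}
Let $v=1-u$, $g(v)=\log\frac v{2-v}$ and $\alpha=\kappa(\theta_c+\|\beta\|_\infty)$. We use $t/\kappa$ as the new time variable, so that
\[
\partial_tv=\Delta(g(v)+Bv-\kappa\theta_cv)-\kappa\dv(\beta v),\qquad 0\le t\le T_0/\kappa .
\]
Let $\sigma\ge1$ be a large parameter and $\delta(r)=\sigma s(r)$. The number $s_0$ is chosen after $\sigma$, so $\delta\le2\sigma s_0$ is as small as we wish. Define
\[
P_r[v]=\int_0^r(v_\rho-v)_+\xd\nu(\rho),\qquad Q[v]=-g(v)+\sigma P_\infty[v].
\]
Since $g(2-v)=-g(v)$, we have $|g(v)|\le\max\{Q[v],Q[2-v]\}$ and $|Bv|\le Q[v]+Q[2-v]$. It is thus enough to prove that
\[
\cM:=\max_{x,t}\ t\max\{Q[v],Q[2-v]\}\le C_* .
\]
We suppose that $\cM$ is large in terms of the data and derive a contradiction.

Replacing $u$ by $-u$ if necessary, the maximum is attained by $Q[v]$, at a point $(x_0,t_0)$. We move this point to $(0,0)$ and put
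\[
t_1=t_0/2,\quad v_0=v(0,0),\quad Q_0=Q[v](0,0),\quad f=v-v_0,\quad \ell=g(v)-g(v_0),\quad P_r=P_r[v].
\]
All times considered from now on lie in $[-t_1,0]$. There $Q[v]$ and $Q[2-v]$ are at most $Q_0(1+|t|/t_1)$. Hence $g(v)\le2Q_0$ and, for every $R>0$,
\begin{equation}\label{star}
\ell\ge\sigma P_R+\sigma\int_R^\infty\big[(f_\rho-f)_+-f_\rho(0,0)_+\big]\xd\nu-\sigma P_R(0,0)-Q_0\frac{|t|}{t_1}.
\end{equation}
Write $[h]_{\rho,j}=\sum_{k\ge0}2^{-jk}\fint_{B_{2^k\rho}}|h|$. For $|x|\le\rho$ and $0\le i\le3$,
\begin{equation}\label{der}
\rho^i|\nabla^if_\rho(x)|\lesssim[f]_{\rho,4},\qquad
\rho^2|\partial_tf_\rho(x)|\lesssim[\ell]_{\rho,2}+(b(\rho)+\alpha)[f]_{\rho,2}.
\end{equation}
Indeed, the kernel of $\Delta Be^{\rho^2\Delta}$ is $O(b(\rho)(\rho+|x|)^{-d-2})$. The convective term equals $\kappa\dv(\beta f)_\rho$, and by periodicity it decays exponentially in $\rho$ for $\rho\ge1$.

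Next we set
\begin{gather*}
D(r)=\frac1{v_0b(r)},\qquad \tau(r)=\min\Big\{t_1,\frac{r^2}{v_0^{-1}+b(r)}\Big\},\\
w(r)=b(r)\max_{-\tau(r)\le t\le0}\fint_{B_r}|f(t)|,\qquad e(r)=\delta(r)w(r),\qquad \Theta=\sup_{r>0}\frac{e(r)}{r^{1/2}} .
\end{gather*}
The ratio $D(r)$ compares the logarithmic diffusivity with the nonlocal one at length $r$. By \eqref{der}, $\sigma P_R(0,0)\lesssim\Theta R^{1/2}$.

We claim that $\Theta\ge c_*\kappa$. If $v_0\le(1-u_*)/2$, then $e(\sqrt d)\ge c_*\kappa$ by the constraint on the mean. Otherwise $\kappa\cM\le Q_0\le C_*\kappa+C\Theta$, and $\cM$ is large.

As $v$ is smooth and bounded, $\Theta$ is attained at some $r_1>0$, the \emph{critical length}. We denote by $b_1,D_1,w_1,e_1,\delta_1$ the values of the corresponding functions at $r_1$. From $e\le2\sigma N$ we get $r_1\le C_*$, and so $c_*\kappa\le b_1\le C_*\kappa/r_1$. With $X(r):=\Theta r^{1/2}/\delta(r)$, \eqref{slow} gives
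\begin{equation}\label{tame}
b(r)\fint_{B_{Rr}}|f(t)|\le X(r)\max\{R^{1/2},R^{3/4}\}\qquad\text{for }R>0,\ |t|\le\tau(Rr).
\end{equation}
Moreover $X(r)\le X(r_1)=w_1\le2b_1$ for $r\le r_1$.

Let $A_R=\{\rho>R:f_\rho(0,0)>0\}$, $\vartheta=\nu(A_{r_1})/b_1\in[0,1]$ and $\hat v=2-v_0$. Then
\begin{equation}\label{P0}
\sigma P_\infty(0,0)\lesssim\sigma\vartheta b_1\hat v+e_1 .
\end{equation}
We have $\ell=\log(1+f/v_0)-\log(1-f/\hat v)$. Where $f>\hat v/2$ we use instead $\ell\le2Q_0-g(v_0)=3\log(\hat v/v_0)+2\sigma P_\infty(0,0)$. Together these give
\begin{equation}\label{ell}
\ell_+\lesssim\log(1+f_+/v_0)+\min\{f_+/\hat v,1\}+(\sigma\vartheta b_1f+e_1)1_{\{f>\hat v/2\}} .
\end{equation}
Finally, \eqref{P0} implies
\begin{equation}\label{large}
Q_0\le C_*(b_1+\log_+D_1),\qquad \cM\le C_*\,\kappa t_1\Big(\frac1{r_1}+\frac{\log_+D_1}\kappa\Big),\qquad \kappa t_1\le1 .
\end{equation}

By \emph{standard units} at length $r$ we mean the length unit $r$ and the time unit $r^2/b(r)$. There is $r_\sharp\in(0,1]$, depending on the data, such that $\alpha\le b(r)/4$ for $r\le r_\sharp$. For such $r$ and any $X>0$, the function $U=b(r)f/X$ solves \eqref{eqU} in standard units, with $\gamma(U)=\ell/X$, $a=\pi((0,1))-\kappa\theta_c/b(r)$ and $|\tilde\beta|\le\alpha/b(r)$.

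\begin{lemma}\label{l:point}
Let $r>0$, $b=b(r)$, $\delta=\delta(r)$, $X\ge X(r)$ and $L\ge1$. Let $T$ satisfy $\delta T\le c$, $Tr^2/b\le t_1$ and $Q_0Tr^2/(bt_1)\le\delta X$. Suppose that, in standard units and for $t\in[-T,0]$,
\[
b\fint_{B_R}|f|\le XR^{3/4}\quad(R\ge1),\qquad \ell_++\alpha|f|\le L(b|f|+X).
\]
Then on the same time interval $b|\partial_tf_\rho(0)|\lesssim LX\rho^{-5/4}$ for $\rho\ge1$, and
\begin{equation}\label{point}
\sigma P_r\le\ell+\sigma\nu(A_{r\jx})f+C\delta X(1+LT)\jx^{3/4}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z=\sup\ell_-\jx^{-3/4}$, which is finite. For $\rho\ge R:=\jx$, \eqref{der} gives $b|\partial_tf_\rho(x)|\lesssim(LX+Z)\rho^{-5/4}$ and
\[
b|f_\rho(x,t)-f_\rho(0,0)|\lesssim(X+LTX+TZ)R\rho^{-1/4}.
\]
We use \eqref{star} with radius $Rr$. We bound $(f_\rho-f)_+$ from below by $f_\rho-f$ on $A_{Rr}$, and by $0$ elsewhere. This yields \eqref{point} with the additional term $C\delta TZ\jx^{3/4}$. Where $\ell<0$ we have $f<0$, so $Z\lesssim\delta X(1+LT)+\delta TZ$. The last term is absorbed, and both assertions follow.
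\end{proof}

\subsection{The logarithmic diffusion dominates}\label{s:comp}
From now on $\ep=10^{-3}$.

\begin{proposition}\label{p:comp}
Given $\sigma\ge1$ and $D_0\ge2$, let $s_0$ be small in terms of $d,\sigma,D_0$, and let $\cM$ be large in terms of the data. Then
\begin{equation}\label{deep}
D_1\ge D_0\qquad\text{and}\qquad w_1\le D_1^\ep .
\end{equation}
\end{proposition}
\begin{proof}
In this proof constants may depend on $\sigma,D_0$. If the claim fails, there is a sequence of values $s_0\to0$ and of data, for each of which \eqref{deep} is violated with arbitrarily large $\cM$. We omit the index. A violation implies $\log_+D_1\lesssim1+w_1\lesssim1+b_1$. Thus \eqref{large} gives $Q_0\le C_*b_1$ and $r_1\le C_*\kappa t_1/\cM$. Recall that $e_1\ge c_*\kappa r_1^{1/2}$ and $Q_0\ge\kappa\cM$. Choosing $\cM$ large for each member of the sequence, we obtain $r_1\le r_\sharp$ and
\[
b_1\to\infty,\qquad Q_0\to\infty,\qquad \frac\alpha{b_1}+\frac{r_1^2}{b_1t_1}+\frac{Q_0r_1^2}{b_1t_1e_1}\to0 .
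\]
We work in standard units at $r_1$, with $U=b_1f/w_1$, $\gamma(U)=\ell/w_1$ and $k=b_1\hat v/(2w_1)$. Note that $U\le2k$, and that
\begin{equation}\label{norm}
\fint_{B_1}|U(t_*)|=1\ \text{ for some }t_*\in[-1,0],\qquad \fint_{B_\rho}|U(0)|\le\rho^{1/2}\ \text{ for }\rho\le1 .
\end{equation}
Along a subsequence, $D_1,w_1,\vartheta,k$ converge in $[0,\infty]$, with limits $D_\infty,w_\infty,\vartheta_\infty,k_\infty$. If $D_\infty=\infty$, then eventually $w_1>D_1^\ep$.

\emph{Step 1.} The functions $\gamma^0(U)=w_1^{-1}\log(1+D_1w_1U_+)$ are $O(1+U_+)$. They converge locally uniformly to a nondecreasing Lipschitz function $\gamma_\infty$, which vanishes if $D_\infty\in\{0,\infty\}$. We also have $b_1\hat v+w_1\to\infty$. This is clear if $v_0\le1$, and follows from \eqref{P0} and $Q_0\to\infty$ if $v_0>1$. Hence $w_1^{-1}\min\{f_+/\hat v,1\}=o(1)(1+U_+)$. By \eqref{ell},
\begin{equation}\label{gam}
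\begin{aligned}
\gamma(U)&=\gamma^0(U)+o(1)(1+U)&&\text{where }0\le U\le k,\\
\gamma(U)&\lesssim\gamma^0(U)+\vartheta U+o(1)(1+U)&&\text{where }U\ge0 .
\end{aligned}
\end{equation}
In particular, Lemma \ref{l:point} can be used with a bounded $L$.

\emph{Step 2.} For fixed $T$, the quantity $X_T=1+\sup_{[-T,0]}\sup_{R\ge1}R^{-3/4}\fint_{B_R}|U|$ is bounded along the sequence. If $D_\infty<\infty$, this follows from \eqref{tame}. If $D_\infty=\infty$, then $U\ge-1/(D_1w_1)\to0$, and so $\fint_{B_R}|U|\lesssim U_R(0,t)+1$. The bound on $\partial_tf_\rho$ in Lemma \ref{l:point} gives $X_T\lesssim1+\int_0^TX_{T'}\xd T'$, and Gronwall's lemma applies.

Where $U<0$ we have $|\gamma(U)|\ge D_1|U|$. Since $\delta\to0$, \eqref{point} gives there
\begin{equation}\label{neg}
|\gamma(U)|+\big(D_1+b_1^{-1}\nu(A_{r_1\jx})\big)|U|\le o(1)\jx .
\end{equation}
By \eqref{slow}, $b_1^{-1}\nu(A_{r_1\jx})\to\vartheta_\infty$ locally uniformly.

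We apply Lemma \ref{l:energy} and the Aubin-Lions lemma. A subsequence of $U$ converges to some $U_\infty$ in $L^2_{\rm loc}(\R^d\times(-\infty,0])$. When tested with a function in $C_c^\infty(\R^d)$, it converges uniformly on bounded time intervals. The terms with $\cR$, $\cS$ and $\tilde\beta$ vanish in the limit, and $a\to1$. Hence
\[
\partial_tU_\infty=\Delta z_\infty,\qquad U_\infty,\,z_\infty\in L^2_{\rm loc}H^1_{\rm loc},\qquad z_\infty=U_\infty+\gamma_\infty(U_\infty)\ \text{ on }\{U_\infty<k_\infty\}.
\]

\emph{Step 3.} Suppose that $D_\infty+\vartheta_\infty>0$. By \eqref{neg}, $U_-\to0$ locally uniformly. By \eqref{norm}, $k_\infty>0$, and $U_\infty\ge0$ is not identically zero on $\R^d\times(-2,0)$. Let $H$ be smooth, concave and nondecreasing, with $H(0)=0<H'(0)$, and constant beyond some level below $k_\infty$. Then $H(U_\infty)$ is a weak supersolution of $\partial_th=\dv(A\nabla h)$. Here $A=1+\gamma_\infty'(U_\infty)$ on $\{0<U_\infty<k_\infty\}$ and $A=1$ elsewhere, so $1\le A\le C$.

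By the weak Harnack inequality \cite{M,Tr}, a bounded nonnegative weak supersolution which is not identically zero has a positive essential infimum on $B_1\times(-t',0)$ for some $t'>0$. Together with weak continuity in time, this contradicts the second part of \eqref{norm} for small $\rho$.

\emph{Step 4.} Suppose that $D_\infty=\vartheta_\infty=0$. By \eqref{gam} and \eqref{neg}, $|\gamma(U)|\le o(1)(|U|+\jx)$. So $U_\infty$ is caloric, and by \eqref{tame} it satisfies $\fint_{B_R}|U_\infty(t)|\le R^{3/4}$ for $R\ge1$ and $|t|\le R^2/2$. By interior gradient estimates it is constant, and by \eqref{norm} it is zero.

Let $\chi=e^{-\jx/8}$. Estimate \eqref{en2} with the weight $e^{-\jx/16}$ shows that $\chi U\to0$ in $L^2(\R^d\times(-2,0))$. Then \eqref{en1} gives $\sup_{[-1,0]}\|\chi U\|\to0$, contradicting the first part of \eqref{norm}.
\end{proof}

\subsection{A growth lemma}
It remains to exclude \eqref{deep} when $\sigma$ is large and $D_0$ is large in terms of $\sigma$. Under \eqref{deep}, estimate \eqref{large} gives $r_1^{3/2}D_1^{-1/4}\le C_*\kappa t_1/\cM$ and $Q_0v_0\le C_*D_1^{-3/4}$. Therefore, for $\cM$ large,
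\begin{gather}
\text{either $r_1$ or $1/D_1$ is smaller than any prescribed $c_*$},\label{alt}\\
v_0\le1/\sigma,\qquad \alpha\le D_1^{1/4}b_1,\qquad 32v_0r_1^2\le t_1,\notag\\
8Q_0v_0r^2/t_1\le D_1^{-1/2}\Theta r^{1/2}\qquad\text{for }r\le2r_1.\label{time}
\end{gather}
Moreover \eqref{ell} becomes
\begin{equation}\label{ell2}
\ell_+\lesssim\log(1+f_+/v_0)+\sigma b_1f_+\lesssim f_+/v_0 .
\end{equation}
Let $r\le2r_1$ satisfy $D(r)\ge1$. Then $\tau(4r)\ge8v_0r^2$. Lemma \ref{l:point} applies with $X=CX(r)$, $T=8/D(r)$ and $L=CD(r)$, and gives
\begin{equation}\label{crude}
\sigma P_r\le\ell+\sigma b(r)f_++C\Theta r^{1/2}\langle x/r\rangle^{3/4}\qquad\text{for }|t|\le8v_0r^2 .
\end{equation}

By \emph{intrinsic units} at length $r$ we mean the length unit $r$ and the time unit $v_0r^2$. In these units, with $b=b(r)$ and $D=D(r)$, the function $W=v/v_0$ solves
\begin{equation}\label{eqW}
\partial_tW=\Delta\ell+D^{-1}\big[\Delta(\cR+a)W-\dv(\tilde\beta(W-1))\big]-b\,\cS f .
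\end{equation}

Let $\ell^*\in C_c^\infty(\R^d)$. We call the pair $(r,E)$ \emph{admissible} for $\ell^*$ if $r\le\min\{r_1,r_\sharp\}$, $D\ge D_1^{1/2}$, $0<E\le D^{-\ep/2}$, and in intrinsic units, on $\R^d\times[-2,0]$,
\begin{gather}
\int|f(x,t)|N(r\jx)\jx^{-d-2}\xd x\le\sigma^{-1/2}E,\tag{A1}\\
|\ell^*|+|\nabla\ell^*|+|\nabla^2\ell^*|\le\min\{\sigma^{-1},D^{1/2}E\,\Xi\},\qquad \Delta\ell^*\ge-E\,\Xi,\tag{A2}\\
\sigma P_r\le\ell-\ell^*+\sigma bf_++E\,\Xi .\tag{A3}
\end{gather}
Define $W^*$ by $g(v_0W^*)=g(v_0)+\ell^*$, and let $Y=W-W^*$. Up to a constant factor, $W^*-1$ obeys the first bound in (A2). We have $bf=(Y+W^*-1)/D$ and $D\ge\sigma^2$. Also $v_0g'(v)\ge\frac12$ for $W\le2$, and $v_0g'(v)\le3$ for $\frac12\le W\le2$. Hence (A3) and \eqref{ell2} imply, for some $C_0=C_0(d)\ge1$,
\begin{equation}\label{Y}
Y\ge-(C_0-1)E\,\Xi,\qquad \ell-\ell^*+\sigma bf_+\le C(Y_++E\,\Xi),\qquad \sigma P_r\lesssim Y_++E\,\Xi .
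\end{equation}

\begin{lemma}\label{l:growth}
Let $\Lambda\ge1$. Let $\sigma$ be large in terms of $\Lambda$, and $D_0$ large in terms of $\sigma$. Let $(r,E)$ be admissible, and use intrinsic units. Let $0\le k\le\min\{Y_+,\Lambda E\}$ be supported in $B_3\times[-2,0]$, and let $\psi$ be the bounded solution of $\partial_t\psi-\Delta\psi+\psi=k$, $\psi(-2)=0$. Then
\[
\int_{B_1}(\psi-Y)_+^2(t)\le CE\Big(E+\iint k\Big)\qquad\text{for }t\in[-2,0],
\]
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
By approximation, $k$ is smooth. Standard heat kernel estimates give $0\le\psi\le\Lambda E$, $\int\Xi\psi\lesssim\iint k$ and
\[
\|\nabla\psi(t)\|_{C^{1/2}}+\|\Delta\psi\|_{L^2(\R^d\times(-2,0))}\lesssim\Lambda E .
\]
We may assume that $\Lambda^2E$ is small. Put
\[
y=(Y-\psi)/E+C_0\Xi\ \ge\ \Xi-\psi/E\ \ge\ \Xi-\Lambda .
\]
The functions $\omega,m,\Phi,G$ are evaluated at $y$, with $q=q(d)$ fixed in Step 4. Note that $|Y|/E+\Xi\lesssim\omega+\Lambda$. Where $\psi\le E\Xi/2$ we have $y\ge\Xi/2$, and elsewhere $\Xi^2\le2\Xi\psi/E$. Since $\Phi^2+\Phi\omega+m\omega^2\lesssim G$, it follows that
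\begin{equation}\label{ok}
\Phi\,(\omega+\Xi)+m(\omega+\Xi)^2\lesssim G+\Xi\psi/E .
\end{equation}
By \eqref{eqW}, $\frac{\mathrm d}{\mathrm dt}\int G=I_1+I_2+I_3$, where
\begin{gather*}
I_1=-\frac1E\int\Phi\,\Delta(\ell-\ell^*-\psi),\qquad I_2=\frac1E\int\Phi\,(k-\psi-\Delta\ell^*+b\,\cS f),\\
I_3=-\frac1{ED}\int\Phi\,\big[\Delta(\cR+a)W-\dv(\tilde\beta(W-1))\big].
\end{gather*}
Let $\mathcal G=\{\frac12\le W\le2\}$. Outside $\mathcal G$ we have $y\gtrsim E^{-1}+\Xi$. This is clear if $W>2$. If $W<\frac12$, it holds because \eqref{Y} forces $\Xi\gtrsim1/E$. Consequently $\int_{\mathcal G^c}m(|\nabla y|^2+E^{-2})\lesssim\mathcal Z$, where
\[
\mathcal Z:=E^{q/2-3}\int(1+|\nabla W|^2+\ell^2+|\Delta\psi|^2)\,\Xi^{-1}.
\]

\emph{Step 1.} Write $\ell=\ell_1(v)+\ell_2(v)$. Here $\ell_1=\ell$ on $[v_0/2,2v_0]$, extended by constants, so that $\ell_2$ is nondecreasing and $|\ell_2|\le|\ell|$. Let $A=v_0g'(v)$ and $A^*=v_0g'(v_0W^*)$. On $\mathcal G$,
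\[
\nabla(\ell_1-\ell^*-\psi)=EA\nabla(y-C_0\Xi)+(A-1)\nabla\psi+(A-A^*)\nabla W^*=E\big(A\nabla y+O(\omega+\Xi)\big),
\]
because $|A-1|\lesssim|Y|+1/\sigma$ and $|A-A^*|\lesssim|Y|$. Outside $\mathcal G$ this gradient is $O(1)$.

For $\ell_2$, regard $\Phi=\Phi(x,v)$ as a function of $x$ and $v$, nonincreasing in $v$. Two integrations by parts give
\[
\int\Phi\,\Delta\ell_2(v)\ge-\int\nabla_x\Phi\cdot\nabla\ell_2(v)=\int\!\!\int_{v_0}^{v(x)}(\Delta_x\Phi)(x,v')\,\ell_2'(v')\xd v'\xd x\ge-CE\mathcal Z .
\]
In the last step we used that $y(x,v')\gtrsim E^{-1}+\Xi$ for every $v'$ which contributes. Altogether,
\[
I_1\le-\frac14\int m|\nabla y|^2+C\int m(\omega+\Xi)^2+C\mathcal Z .
\]

\emph{Step 2.} We have $k-\psi\le Ey_+$, $-\Delta\ell^*\le E\Xi$ and $\Phi\lesssim\Lambda^{q+1}\Xi^{-q}$. By \eqref{Sker} and (A1), $\int\Xi^{-1}b|\cS f|\lesssim\sigma^{-1/2}E$. Hence $I_2\le\int\Phi(\omega+\Xi)+1$ for large $\sigma$.

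\emph{Step 3.} Write $W=E(y+y^*)$ with $y^*=(W^*+\psi)/E-C_0\Xi$. By (A2) and the bounds on $\psi$,
\[
|(\cR+a)\nabla y^*|+\int_1^\infty|J_\lambda y^*-y^*|\xd\pi\lesssim(D^{1/2}+\Lambda)\Xi,\qquad \frac{|W-1|}E\lesssim\omega+\Lambda+D^{1/2}\Xi .
\]
After an integration by parts, the contributions of $y^*$ and $\tilde\beta$ to $I_3$ are thus at most $C\int m|\nabla y|(\omega+\Xi)$. The contribution of $a\Delta y$ is nonpositive.

To the term $\Delta\cR y$ we apply Lemma \ref{l:chain}, with $\pi'=\pi/D$ on $[1,\infty)$. Writing $J_\lambda$ as an average of heat kernels, and using Jensen's inequality and then (A1), we get
\[
\int(J_\lambda W-W)_+\xd\pi'\le P_r+CN(r)\int_1^\infty e^{-\rho^2/2}(|f|_\rho+|f|)\frac{\xd\rho}\rho\lesssim P_r+b|f|+\sigma^{-1/2}E\,\Xi .
\]
By \eqref{Y} and the bound on $y^*$, the hypothesis of Lemma \ref{l:chain} holds with $p=C\Lambda\sigma^{-1/2}$. For large $\sigma$ we conclude that
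\[
I_3\le\frac14\int m|\nabla y|^2+C\int m(\omega+\Xi)^2 .
\]

\emph{Step 4.} We use Lemma \ref{l:energy} with $X=CX(r)$, $T=8/D$ and $L=CD$. Its hypotheses follow from \eqref{tame}, \eqref{ell2} and \eqref{crude}. Since $X(r)\le w_1\le D$, it gives $\int_{-2}^0\mathcal Z\lesssim E^{q/2-3}D^{C'}$, with $C'$ depending on $d$ but not on $q$. As $E\le D^{-\ep/2}$, we can fix $q=q(d)$ so that $\int_{-2}^0\mathcal Z\lesssim1$.

At $t=-2$ we have $y\ge\Xi$, so $\int G\lesssim1$. Steps 1--3, \eqref{ok} and Gronwall's lemma give $\int G(y(t))\lesssim1+E^{-1}\iint k$. The claim follows from $y_-^2\lesssim G(y)$ and $(\psi-Y)_+\le E(y_-+C_0\Xi)$.
\end{proof}

\subsection{Choice of the starting length}
From here on, lengths are measured in units of $r_1$ and times in units of $r_1^2$, unless intrinsic units are specified. Put $r_3=(\delta_1/D_1^2)^4$. Then
\begin{equation}\label{range}
D(r)\ge D_1^{1/2}\qquad\text{for }r\ge r_3 .
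\end{equation}
To see this, note that $\log(D_1/D(r_3))=\int_{r_3}^1s(\rho)\xd\rho/\rho$. If $\delta_1\ge1/D_1$, this is at most $24s_0\log D_1$. Otherwise $r_3\ge\delta_1^{12}$ and $s(\rho)\le\delta_1\rho^{-2s_0}\le\delta_1^{1/2}$, so the integral is at most $12\delta_1^{1/2}\log(1/\delta_1)\le1$.

\begin{lemma}\label{l:start}
There is $C_1=C_1(d)$ with the following property. Let $\Lambda_1\ge1$, and let $\sigma$, then $D_0$, be large. Then there exist $r_2\in[1/D_1,1]$, $E_2\in[e_1/D_1,D_1^{-\ep}]$ and $\ell^*$ such that, with $E(r):=C_1E_2(r/r_2)^{1/8}$, the pair $(r,E(r))$ is admissible for all $r\in[r_3,r_2]$. Moreover $|\ell^*|\lesssim e_1r^{1/2}$ on $B_r$ for $r\le r_2$, and one of the following holds:
\begin{enumerate}
\item[(a)] $e(r_2)\approx E_2$ and $e(4r_2)\lesssim E_2$;
\item[(b)] $Y_+\ge(c\Lambda_1-C)E_2$ for $r_2\le|x|\le2r_2$ and $|t|\le2v_0r_2^2$.
\end{enumerate}
\end{lemma}
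\begin{proof}
The integral in (A1) is at most $C\sigma^{-1}\int_r^\infty e(R)(r/R)^2\xd R/R$.

If $w_1\le D_1^{-\ep}$, take $r_2=1$, $E_2=e_1$ and $\ell^*=0$. Then (A1) and (a) follow from $e(R)\le e_1R^{1/2}$, and (A3) follows from \eqref{crude}. In the original units, $c_*r_1^{1/2}\le e_1\le D_1^{-\ep}$, so $r_1\le r_\sharp$ by \eqref{alt}.

Assume now that $D_1^{-\ep}<w_1\le D_1^\ep$. Here we pass to a smaller length, and absorb the larger scales into $\ell^*$.

\emph{Step 1.} For $r\le1$ set
\[
\Sigma(r)=\int_r^2e(R)\Big(\frac rR\Big)^2\frac{\xd R}R,\qquad \cT(r)=\Lambda_1e(r)+\Sigma(r).
\]
Since $e\approx e_1$ on $[1,2]$, we have $e_1r^2\lesssim\Sigma(r)\le\cT(r)\lesssim\Lambda_1e_1r^{1/2}$. Let $\bar r=D_1^{-24\ep}$, and let $r_2\in(0,1]$ maximize
\[
\cT(r)\big/\max\{(r/\bar r)^{1/8},(r/\bar r)^{5/2}\}.
\]
Put $E_2=\cT(r_2)/\Lambda_1$. Comparison with $r=\bar r$ gives $\Lambda_1^{-3}\bar r^5\lesssim r_2\lesssim\Lambda_1^{1/2}\bar r^{1/4}$, and then $\cT(r_2)\gtrsim e_1\bar r^{5/2}/\Lambda_1$. For large $D_0$,
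\begin{equation}\label{sizes}
D_1^{-1}\le r_2\le D_1^{-5\ep},\qquad \delta_1D_1^{-1/10}\le E_2\lesssim e_1r_2^{1/2}\le\delta_1D_1^{-3\ep/2}.
\end{equation}
By \eqref{alt}, the length $r_2$ is below $r_\sharp$. Define
\[
\bar e(\rho)=E_2\big((\rho/r_2)^{1/8}+(\rho/r_2)^{5/2}\big),\qquad e_0(\rho)=\delta_1D_1^{-1/3}(\rho^{1/8}+\rho).
\]
By maximality, $\cT\le\Lambda_1\bar e$ on $(0,1]$. This gives (A1) for large $\sigma$. It also gives $e+e_0\lesssim\bar e$ on $(0,\infty)$, because of \eqref{sizes} and $e(\rho)\le e(1)\rho^{1/2}$.

\emph{Step 2.} We show that $f_\rho$ hardly changes in time. Let $r\in[r_3,2]$, $|t|\le8v_0r^2$ and $\rho\ge\max\{r,|x|\}$. By \eqref{ell2}, $\ell_+\lesssim(D_1b_1|f|)^{1/2}+\sigma b_1|f|$. We bound $\ell_-$ by \eqref{crude} at length $\min\{\rho,2\}$. With \eqref{tame} we obtain
\[
[\ell]_{\rho,2}+(b(\rho)+\alpha)[f]_{\rho,2}\lesssim D_1^{1/2+\ep}(\rho^{1/4}+\rho^{3/4}).
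\]
Moreover
\begin{equation}\label{Nv}
\sigma N(\rho)v_0\le\delta_1D_1^{-1}\max\{1,\rho^{-2s_0}\}.
\end{equation}
Hence \eqref{der} yields
\begin{equation}\label{frozen}
\sigma N(\rho)|f_\rho(x,t)-f_\rho(x,0)|\lesssim e_0(\rho)(r/\rho)^2 .
\end{equation}

\emph{Step 3.} Let $r\in[r_3,r_2]$, $|t|\le8v_0r^2$ and $R=\max\{r,|x|\}$. Put $d_\rho=f_\rho(x,0)-f_\rho(0,0)$. Since $f_\rho\ge-v_0$, the bracket in \eqref{star} is at least
\[
d_\rho-\min\{v_0,|d_\rho|\}-|f_\rho(x,t)-f_\rho(x,0)|-f_+ .
\]
For $\rho\ge R$ we have $\sigma N(\rho)|d_\rho|\lesssim e_1R\rho^{-1/2}$. Bounding the minimum by the geometric mean and using \eqref{Nv}, we find $\sigma\int_R^\infty\min\{v_0,|d_\rho|\}\xd\nu\lesssim e_0(R)$. Consider the polynomial
\[
\Gamma(x)=\sigma\int_{r_2}^\infty\Big(x\cdot\nabla f_\rho(0,0)+\frac12x\cdot\nabla^2f_\rho(0,0)x\Big)\xd\nu .
\]
By \eqref{der} and Taylor's formula, $|\sigma\int_R^\infty d_\rho\xd\nu-\Gamma(x)|\lesssim\bar e(R)$. Indeed, with respect to $\xd\rho/\rho$ the integrand of the difference is
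\begin{itemize}
\item $O(\bar e(\rho)(R/\rho)^3)$ for $\rho\ge\max\{R,r_2\}$;
\item $O(\bar e(\rho)(R/\rho)^2)$ for $r_2\le\rho\le R$;
\item $O(\bar e(\rho)R/\rho)$ for $R\le\rho\le r_2$.
\end{itemize}
In the same way $\sigma P_R(0,0)\lesssim\bar e(R)$. Now \eqref{star}, \eqref{time} and \eqref{frozen} give
\begin{equation}\label{tilt}
\sigma P_r\le\ell-\Gamma+\sigma b(r)f_++C\bar e(R).
\end{equation}

\emph{Step 4.} We bound $\Delta\Gamma$ from below. As $\Delta f_\rho=\partial_\rho f_\rho/(2\rho)$,
\[
\Delta\Gamma=-\frac{\sigma N(r_2)}{2r_2^2}f_{r_2}(0,0)+\sigma\int_{r_2}^\infty f_\rho(0,0)\Big(N-\frac\rho2N'\Big)\frac{\xd\rho}{\rho^3},
\]
and $N\le N-\rho N'/2\le2N$. For $r_2\le\rho\le2$, the inequality $|f|\le f+2v_0$, together with \eqref{Nv} and \eqref{frozen}, gives $\sigma N(\rho)f_\rho(0,0)\ge c\,e(\rho)-Ce_0(\rho)$. For $\rho\ge2$ we use $f_\rho\ge-v_0$. Therefore, for some $c_2=c_2(d)>0$,
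\[
r_2^2\Delta\Gamma\ge2dc_2\Sigma(r_2)-CE_2 .
\]
Let $\chi\in C_c^\infty(B_2)$ be a cutoff equal to $1$ on $B_1$, and define
\[
\ell^*(x)=\big(\Gamma(x)-c_2\Sigma(r_2)|x/r_2|^2\big)\,\chi\big(D_1^{-\ep/4}x/r_2\big).
\]
In the variable $x/r_2$, the coefficients of both polynomials are $O(e_1r_2^{1/2})$. This gives the stated bound for $\ell^*$ on $B_r$. With $z=R/r_2$, it also gives, by \eqref{sizes},
\[
|\ell^*|+r|\nabla\ell^*|+r^2|\nabla^2\ell^*|\lesssim\min\{D_1^{-\ep},\,D_1^{1/10}E_2(z+z^2)\}.
\]
The cutoff acts only where $z\ge D_1^{\ep/4}$. There it changes $\ell^*$ and $r_2^2\Delta\ell^*$ by $O(\delta_1z^2)=O(E_2z^{2+1/\ep})$. Since $z^{1/8}+z^{2+1/\ep}\lesssim(r/r_2)^{1/8}\Xi(x/r)$, conditions (A2) and (A3) follow for large $C_1$.

If $\Lambda_1e(r_2)\ge\Sigma(r_2)$, then (a) holds. Otherwise $\Sigma(r_2)\ge\Lambda_1E_2/2$, and (b) follows from \eqref{tilt} at $r=r_2$ and the second inequality in \eqref{Y}.
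\end{proof}

\begin{lemma}\label{l:seed}
There is $\tau_0=\tau_0(d)\in(0,\frac12]$ with the following property. Given $K_1$, let $\Lambda_1$ and $\Lambda$, then $\sigma$, then $D_0$ be large. In intrinsic units at $r_2$, with $E=E(r_2)$,
\[
\int_{-2}^{-\tau_0}\!\!\int_{B_3}\min\{Y_+,\Lambda E\}\ge K_1E .
\]
\end{lemma}
\begin{proof}
In case (b) this is clear. In case (a) let $b,D,w,\delta$ be evaluated at $r_2$, so that $E\approx\delta w$. By \eqref{Y} and (A2), $bf_-\lesssim D^{-1/2}E\,\Xi$ and $\ell_-\lesssim D^{1/2}E\,\Xi$.

We have $b\fint_{B_1}|f(t_*)|=w$ for some $t_*\in[-1,0]$, and $b\int_{B_2}|f|\lesssim w$ on $[-2,0]$. Test \eqref{eqW} with the cutoff $\chi$ above. By \eqref{ell2} and (A1), $|\frac{\mathrm d}{\mathrm dt}\int bf\chi|\lesssim w$. So for a small $\tau_0$ and each $t\in[t_*-2\tau_0,t_*-\tau_0]$, the function $H=bf_+(t)1_{B_2}$ satisfies $\int H\approx w$. We claim that, at these times,
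\begin{equation}\label{distr}
|\{Y\ge cjE\}\cap B_3|\ge c/j\qquad\text{for }C\le j\le\Lambda .
\end{equation}
Integrating in $j$ gives $\int_{B_3}\min\{Y_+,\Lambda E\}\ge(c\log\Lambda-C)E$, which proves the lemma.

To prove \eqref{distr}, observe first that wherever $bf\gtrsim w$ in $B_3$ we have $Y\gtrsim Dw$, hence $Y\ge\Lambda E$. If half of the mass of $H$ lies in $\{H\le jw\}$, then $|\{H\ge cw\}|\gtrsim1/j$, and we are done.

Otherwise we use the reverse weak type inequality \cite{St} for the centered maximal function $MH$, namely $|\{MH>c\lambda\}|\ge c\lambda^{-1}\int_{\{H>\lambda\}}H$ for all $\lambda>0$. It gives a set of measure at least $c/j$, at each point $x$ of which $\fint_{B_\rho(x)}H\ge cjw$ for some $\rho$. For $j\ge C$ this forces $\rho\le1$ and $x\in B_3$. Then $bf_{\rho'}(x)\gtrsim jw$ for $\rho'\in[\rho/2,\rho]$. Since $N$ is nonincreasing, either $bf(x)\gtrsim jw$ or $\sigma P_{r_2}(x)\gtrsim j\delta w\approx jE$. By the first observation and by \eqref{Y}, respectively, $Y(x)\gtrsim jE$ in both cases.
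\end{proof}

\subsection{Iteration and conclusion}
Say that $\mathcal P(r,h)$ holds if
\[
|\{Y(t)\ge h\}\cap B_r|\ge\tfrac12|B_r|\qquad\text{for all }t\in[-2v_0r^2,0].
\]
We claim that there are $c_0,\eta\in(0,\frac12]$ and $K_0$, depending only on $d$, with $\eta^{1/16}\le c_0$ and such that
\begin{equation}\label{step}
\mathcal P(r,h)\ \Longrightarrow\ \mathcal P(\eta r,c_0h)\qquad\text{if }r\in[r_3,r_2],\quad E(r)\le h/K_0\le D_1^{-\ep/2}.
\end{equation}
Indeed, $(r,h/K_0)$ is admissible. In intrinsic units let $k=h$ on $\{Y\ge h\}\cap(B_1\times[-2,-1])$, and $k=0$ elsewhere. Then $\psi\ge2c_0h$ on $B_1\times[-\frac12,0]$ for some $c_0=c_0(d)$. Set $\eta=c_0^{16}$. At these times Lemma \ref{l:growth}, with $\Lambda\ge K_0$, gives $|\{Y<c_0h\}\cap B_1|\le C/K_0$. This is at most $|B_\eta|/2$ for large $K_0$.

The same argument starts the iteration. By Lemma \ref{l:seed}, we may use Lemma \ref{l:growth} at $r_2$ with a source supported in $\{t\le-\tau_0\}$ and of mass $K_1E(r_2)$. Then $\psi\ge2c_1K_1E(r_2)$ on $B_1\times[-\tau_0/2,0]$, with $c_1=c_1(d)$. For a large $K_1=K_1(d)\ge K_0/c_1$ we obtain $\mathcal P(\rho_0,h_0)$, where $\rho_0=\frac12\sqrt{\tau_0}\,r_2$ and $h_0=c_1K_1E(r_2)$.

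The constants are now fixed in the order $K_0$, $K_1$, $\Lambda_1$, $\Lambda$, $\sigma$, $D_0$, $s_0$, all in terms of $d$. Only the lower bound required for $\cM$ depends on the data.

Let $\rho_j=\eta^j\rho_0$ and $h_j=c_0^jh_0$. Then $E(\rho_j)\le h_j/K_0\le D_1^{-\ep/2}$ and $h_j\gtrsim e_1D_1^{-1}\rho_j^{1/16}$. Suppose that $\mathcal P(\rho_j,h_j)$ holds. By \eqref{tame} and Lemma \ref{l:start},
\[
\delta_1w_1D_1^{-1}\rho_j^{1/16}\lesssim h_j\lesssim\fint_{B_{\rho_j}}|Y(0)|\lesssim D_1w_1\rho_j^{1/2}.
\]
Hence $\rho_j\ge c(\delta_1/D_1^2)^3\ge r_3$, and \eqref{step} gives $\mathcal P(\rho_{j+1},h_{j+1})$. By induction $\rho_j\ge r_3$ for all $j$, which is impossible.

Thus \eqref{deep} fails for large $\cM$. By Proposition \ref{p:comp}, $\cM\le C_*$. This proves Proposition \ref{p:main} and Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}}\label{s:p2}

For $\theta>0$ we have $1-|u|\ge e^{-2|\xi|/\theta}$. Theorem \ref{th1} gives the separation estimate for almost every $t$. It extends to every $t>0$ because $u\in C([0,\infty);L^2(\Omega))$.

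Let now $\bB=(-\Delta)^s$ and $\beta=0$. For $t\ge\tau/2$, the function $u$ is a bounded solution of
\[
\partial_tu+(-\Delta)^{1+s}u=\Delta H(u).
\]
Here $H$ is smooth with bounded derivatives, coincides with $F'$ on the separated range, and does not depend on the solution. For $0<t\le1$, the operator $\Delta e^{-t(-\Delta)^{1+s}}$ maps $L^\infty$ to $C^s$, and the H\"older-Zygmund space $C^k$ to $C^{k+s}$, with norm $O(t^{-(2+s)/(2+2s)})$. This singularity is integrable. Each application of Duhamel's formula, on a slightly shorter time interval, therefore gains $s$ derivatives. All spatial derivatives are thus bounded for $t\ge\tau$, and the time derivatives are bounded through the equation. \qed

\end{document}
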